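\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\DD{\overline{\mathbb D}}
\def\BB{{\cal B}}
\def\CC{{\cal C}}
\def\NH{{\it N\!H}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Obstructions to numerical hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

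\begin{abstract}
An operator $T$ on a complex Banach space is numerically hypercyclic if $\{f(T^nx):n\in\N\}$ is dense in $\C$ for some $x,f$ with $\|x\|=\|f\|=f(x)=1$. We prove that on a reflexive space this can fail for only three reasons: $T$ is power bounded, or $T$ contains a Jordan block with unimodular eigenvalue, or $T$ contains a rotation of an expanding operator all of whose powers are accretive. On a Hilbert space the last of these is a rotated positive operator. In particular, an irreducible Hilbert space operator without eigenvalues is numerically hypercyclic if and only if it is not power bounded.

The main step is a spectral theorem for operators on reflexive spaces which are not numerically hypercyclic and have no eigenvalues outside the closed unit disk. As applications, we answer Shkarin's questions on multiples of unitary operators and on the commutant of the Volterra operator.
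\end{abstract}

\section{Introduction}\label{s1}

All Banach spaces below are complex. We write $B(X)$ for the closed unit ball of $X$, $L(X)$ for the algebra of bounded operators on $X$, and $r(T)$ for the spectral radius of $T\in L(X)$. The closed unit disk is $\DD$ and its boundary is $\T$. A {\it part} of $T$ is its restriction to a non-zero closed invariant subspace. A {\it quotient} of $T$ is the operator induced on the quotient by a closed invariant subspace. Weak and strong convergence of operators refer to the weak and strong operator topologies.

\subsection{The main concept}

Let
$$
\Pi(X)=\{(x,f)\in X\times X^*:\|x\|=\|f\|=f(x)=1\}.
$$
Following Kim, Peris and Song \cite{kps}, we call $T$ {\it numerically hypercyclic}, and write $T\in\NH(X)$, if $\{f(T^nx):n\in\N\}$ is dense in $\C$ for some $(x,f)\in\Pi(X)$. The property depends on the norm. If it holds for every equivalent norm, $T$ is called {\it strongly numerically hypercyclic} \cite{sh}.

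A power bounded operator is never numerically hypercyclic. For weighted shifts on $\ell^p$, $1<p<\infty$, there is no other obstruction \cite{kps}. Shkarin \cite{sh} described the numerically hypercyclic operators on $\C^2$ and gave sufficient conditions which use eigenvalues of $T$ or $T^*$, or normality of a power of $T$. Later work treats $m$-isometries \cite{bbmp}, and diagonal operators together with a generic version of the property \cite{bi}. Our aim is to find the obstructions for an arbitrary operator on a reflexive space. Two of them are visible at once.

\begin{definition}\label{rad}\rm
A {\it Jordan part} of $T$ is a two-dimensional part similar to $\bigl(\begin{smallmatrix}\lambda&1\\0&\lambda\end{smallmatrix}\bigr)$ with $\lambda\in\T$. An operator $S\in L(Y)$ is {\it radial} if $S=wH$, where $w\in\T$ and, for some $a>1$,
$$
\re f(H^ny)\geq a^n\quad\text{for all $(y,f)\in\Pi(Y)$ and $n\in\N$.}
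$$
An eigenvalue of $T$ is {\it expanding} if it has modulus greater than $1$ or is the eigenvalue of a Jordan part.
\end{definition}

Jordan parts and radial parts are neither power bounded nor numerically hypercyclic. DePrima and Richard \cite{dr} proved that a Hilbert space operator $H$ with $\re H^n\geq0$ for all $n$ is positive. Thus on a Hilbert space the radial operators are exactly the operators $wH$ with $H$ self-adjoint and $\sigma(H)\subset(1,\infty)$.

\subsection{General results}

There are no further obstructions.

\begin{theorem}\label{main}
Let $X$ be reflexive and $T\in L(X)$. If $T$ is not power bounded and has neither a Jordan part nor a radial part, then $T\in\NH(X)$. Consequently, the following are equivalent.
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{main}.1)}] Every part of $T$ is either power bounded or numerically hypercyclic.
\item[{\rm(\ref{main}.2)}] $T$ has no Jordan part and no radial part.
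\end{itemize}
\end{theorem}

An eigenvalue of modulus greater than $1$ gives a one-dimensional radial part. When there is no such eigenvalue, the absence of a dense numerical orbit forces a spectral decomposition of the whole operator.

\begin{theorem}\label{spec}
Let $X$ be reflexive. Assume that $T\in L(X)$ is not numerically hypercyclic and has no eigenvalue of modulus greater than $1$. Then there is a strongly continuous family $\{P_\rho\}_{\rho\geq1}$ of projections of norm at most $1$ with the following properties.
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{spec}.1)}] $P_\rho P_\sigma=P_{\min\{\rho,\sigma\}}$, $P_\rho=I$ for $\rho\geq r(T)$, and $P_\rho$ commutes with every operator commuting with $T$.
\item[{\rm(\ref{spec}.2)}] The restriction of $T$ to $P_\rho X$ has spectral radius at most $\rho$. The restriction to $P_1X$ is power bounded unless $T$ has a Jordan part.
\item[{\rm(\ref{spec}.3)}] For every $r>1$ there is $a\in(1,r)$ such that $(P_r-P_a)X$ is a finite direct sum of closed subspaces $Y_j$, invariant under $T$ and all $P_\rho$, with
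$$
Ty=w_j\int_a^r\rho\,dP_\rho y\quad\text{for $y\in Y_j$,}
$$
where $w_j\in\T$. Each $T|_{Y_j}$ is radial.
\end{itemize}
\end{theorem}

The integral is a Riemann--Stieltjes integral. On a Hilbert space the $P_\rho$ are orthogonal projections, so it defines a positive operator. Both theorems fail on $c_0$; see Section~\ref{s10}.

\subsection{Applications}

The first statement below extends the criterion of Kim, Peris and Song to all irreducible operators without expanding eigenvalues.

\begin{corollary}\label{crit}
Let $X$ be reflexive and let $T\in L(X)$ have no expanding eigenvalue.
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{crit}.1)}] Assume that $T$ commutes with no projection of norm $1$ other than $I$. On a Hilbert space this means that $T$ is irreducible. Then $T\in\NH(X)$ if and only if $T$ is not power bounded.
\item[{\rm(\ref{crit}.2)}] Assume that $\{|z|:z\in\sigma(T),\ |z|>1\}$ is at most countable, for instance that $r(T)=1$. Then $T$ is strongly numerically hypercyclic if and only if it is not power bounded.
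\item[{\rm(\ref{crit}.3)}] Assume that $X$ is a Hilbert space and $\sigma(T)\subset\DD\cup[1,\infty)$. Then $T\notin\NH(X)$ if and only if $T$ is the orthogonal sum of a power bounded operator and a positive operator, either of which may be absent.
\end{itemize}
\end{corollary}

The next two corollaries answer Questions~12.9 and~12.12 of \cite{sh}.

\begin{corollary}\label{uni}
Let $U$ be a unitary operator without eigenvalues on a non-zero Hilbert space and let $r>1$. Then $rU$ is strongly numerically hypercyclic.
\end{corollary}

\begin{corollary}\label{vol}
Let $T\in L(L^2[0,1])$ commute with the Volterra operator $Vf(x)=\int_0^xf(t)\,dt$. Then $T$ is numerically hypercyclic if and only if it is neither power bounded nor the sum of a scalar and a nilpotent operator. In that case it is strongly numerically hypercyclic. This applies to $I+V$ and to $re^{-V}$ for every $r>1$.
\end{corollary}

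The assertion about $re^{-V}$ corrects \cite[Example~12.4]{sh}; see Remark~\ref{error}.

\subsection{The structure}

Sections~\ref{s2} and~\ref{s3} develop a method of solving $f(T^nx)=t$ in weakly open subsets of $\Pi(X)$, with no smoothness assumption on the norm. In Section~\ref{s4} we show that, unless there is a Jordan block, an operator $T\notin\NH(X)$ with $r(T)\geq1$ satisfies $\|T^n\|=O(r(T)^n)$. Section~\ref{s5} constructs the projections $P_\rho$ by repeated squaring. Section~\ref{s6} shows that they are contractive, and Section~\ref{s7} identifies the operator between two nearby radii. The results above are proved in Sections~\ref{s8} and~\ref{s9}. Section~\ref{s10} discusses their limits.

Besides \cite{dr}, the closest earlier rigidity results are those of Shiu for Hilbert space operators. If $T$ is not self-adjoint and $\sigma(T)\subset(1,\infty)$, the numerical ranges of its high powers contain large disks \cite{shiu1}. If $0$ is outside the closed numerical range of every power, an odd power of $T$ is normal \cite{shiu2}. In those results the vector may change with $n$, whereas we need one pair $(x,f)$ for all $n$.

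Several ideas are borrowed. Inequality (\ref{cs}) below is a local form of the inequality of Crabb and Sinclair \cite{cs}, who also used Kakutani's fixed point theorem. The logarithmic potential in Section~\ref{s7} goes back to Zenger \cite{ze}; compare \cite[Lemma~4.1]{sh}. Lemma~\ref{types} uses spreading models and approximate eigenvectors as in Lemberg's proof of Krivine's theorem \cite{le}. The limit seminorm in Lemma~\ref{stable} is the usual one of Sz.-Nagy.

We use the following known results.
\begin{itemize}\itemsep=-1pt
\item[(F1)] A non-empty bounded subset of a reflexive space has non-empty relatively weakly open subsets of arbitrarily small diameter \cite[Chapter~5]{bl}.
\item[(F2)] If $x\in B(X)$, $f\in B(X^*)$ and $f(x)\to1$, then the norm distance from $(x,f)$ to $\Pi(X)$ tends to $0$ \cite{bo}.
\item[(F3)] A map with closed graph from a compact convex subset of a locally convex space to its non-empty convex subsets has a fixed point \cite{gl}.
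\item[(F4)] Let $S$ be power bounded on a reflexive space $X$. Then $X=\ker(S-\lambda I)\oplus\overline{\ran}(S-\lambda I)$ for $\lambda\in\T$. If $S$ has no eigenvalue in $\T$, then $\frac1N\sum_{n=1}^N|g(S^nx)|\to0$ for all $x\in X$ and $g\in X^*$ \cite[Chapters~I and~II]{ei}.
\item[(F5)] If $\sigma(U)=\{1\}$ and $\|U^n\|=O(|n|)$ as $n\to\pm\infty$, then $(U-I)^2=0$ \cite{hi}.
\end{itemize}
In the second part of (F4), each sequence $\{g(S^{jn}x)\}_n$ tends to $0$ along a set of density $1$. Hence there is a net of integers $n\to\infty$ along which $S^{jn}\to0$ weakly for every $j\in\N$.

\section{Solving equations on $\Pi(X)$}\label{s2}

From now on $X$ is reflexive. If $T\notin\NH(X)$, then neither $T^*$ nor any part or quotient of $T$ is numerically hypercyclic. This follows from duality and the Hahn--Banach Theorem and will be used without comment.

We give $\Pi(X)$ the product of the {\it weak} topologies. Diameters are measured in the norm $\max\{\|x\|,\|f\|\}$. The functions $(x,f)\mapsto f(Ax)$ need not be continuous on $\Pi(X)$, but we have the following substitute.

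\begin{lemma}\label{frag}
Let $W\subset\Pi(X)$ be open, $(x,f)\in W$, $A\in L(X)$ and $\epsilon>0$. There is a non-empty open $W'\subset W$ of diameter less than $\epsilon$ such that $|g(Ay)-f(Ax)|<\epsilon$ for all $(y,g)\in W'$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{(y,g)\in W:|g(Ay)-f(Ax)|<\epsilon/2\}$ and $\delta>0$. By (F1), there is an open $O\subset W$ such that $O\cap\Sigma$ has diameter less than $\delta$ and contains a point $(y_0,g_0)$.

Let a net $(y_\alpha,g_\alpha)$ converge to $(y_0,g_0)$ in $\Pi(X)$. Since $g_0(y_\alpha)\to1$, (F2) gives $(y'_\alpha,g'_\alpha)\in\Pi(X)$ with $\|y'_\alpha-y_\alpha\|\to0$ and $\|g'_\alpha-g_0\|\to0$. The new net converges to $(y_0,g_0)$, and $g'_\alpha(Ay'_\alpha)\to g_0(Ay_0)$. So it is eventually in $O\cap\Sigma$, and eventually $\|y_\alpha-y_0\|<2\delta$. The same argument with the pairs $(y_0,g_\alpha)$ gives $\|g_\alpha-g_0\|<2\delta$ eventually. Thus some open neighborhood $W'\subset W$ of $(y_0,g_0)$ lies within distance $2\delta$ of this point. For small $\delta$ it has the required properties.
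\end{proof}

\begin{corollary}\label{baire}
Let $W_0\subset\Pi(X)$ be open and non-empty. Assume that for every non-empty open $W\subset W_0$ and every $t\in\C$ there are $(x,f)\in W$ and $n\in\N$ with $f(T^nx)=t$. Then $T\in\NH(X)$.
\end{corollary}

\begin{proof}
Let $\{t_k\}$ be dense in $\C$. Lemma~\ref{frag} yields non-empty open sets $W_0\supset W_1\supset\dots$ and integers $n_k$ such that $W_k$ has diameter less than $1/k$ and $|f(T^{n_k}x)-t_k|<1/k$ on $W_k$. The norm closures of the $W_k$ have a common point in $\Pi(X)$, and its numerical orbit is dense.
\end{proof}

Let $J(x)=\{f\in X^*:f(x)=\|x\|^2=\|f\|^2\}$. For $(x_0,f_0)\in\Pi(X)$ and $f\in J(x)$,
\begin{equation}\label{mono}
\re(f-f_0)(x-x_0)\geq(\|x\|-1)^2.
\end{equation}
If $W$ is a neighborhood of $(x_0,f_0)$, there are $e_1,\dots,e_d\in B(X)$ and $g_1,\dots,g_d\in B(X^*)$ such that, for every sufficiently small $\eta\in(0,\frac12)$, the conditions
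\begin{equation}\label{nbhd}
f\in J(x),\quad\bigl|\|x\|-1\bigr|\leq\eta,\quad|g_i(x-x_0)|\leq\eta,\quad|(f-f_0)(e_i)|\leq\eta\quad(1\leq i\leq d)
\end{equation}
imply $(x/\|x\|,f/\|x\|)\in W$. We shall produce such pairs by convex minimization.

\begin{lemma}\label{fix}
Let $K$ be a non-empty compact convex set in a finite dimensional space. Let $\Psi:\DD\times K\to X$ be real affine, and let $p:\DD\times K\to{\mathbb R}$ be continuous, and convex in the second variable. Call $(\zeta,v,f)\in\DD\times K\times X^*$ a {\rm solution} if $f\in J(x)$, where $x=\Psi(\zeta,v)$, and $v$ minimizes
$$
\re f(\Psi(\zeta,\cdot))+p(\zeta,\cdot)
$$
on $K$. Let $A\in L(X)$. If $\re(\overline\zeta f(Ax))>0$ for all solutions with $|\zeta|=1$, then $f(Ax)=0$ for some solution.
\end{lemma}

\begin{proof}
Let $\BB$ be a closed ball about $0$ in $X^*$ of radius at least $\max\|\Psi\|$, with the weak topology. Note that $J(x)$ is the set of maximizers of $\re f(x)-\frac12\|f\|^2$. So for fixed $\zeta$ the solutions form the set $\Sigma(\zeta)$ of saddle points of the convex-concave function
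$$
\re f(\Psi(\zeta,v))+p(\zeta,v)-\tfrac12\|f\|^2
$$
on $K\times\BB$. By the minimax theorem $\Sigma(\zeta)$ is non-empty and convex. Since $\Psi$ has finite dimensional range, $f(\Psi(\zeta,v))$ and $f(A\Psi(\zeta,v))$ are jointly continuous, and the set of solutions is closed.

Let $\pi:\C\to\DD$ be the nearest point map. By (F3), the map
$$
(\zeta,v,f)\mapsto\{\pi(\zeta-f(A\Psi(\zeta,v)))\}\times\Sigma(\zeta)
$$
has a fixed point. It is a solution with $\zeta=\pi(\zeta-f(Ax))$. Hence either $f(Ax)=0$, or $|\zeta|=1$ and $f(Ax)$ is a negative multiple of $\zeta$. The hypothesis excludes the second case.
\end{proof}

We shall apply the lemma to operators $R^{-1}(T^n-tI)$. Its conclusion then says that the pair obtained by normalizing $x$ and $f$ satisfies $f(T^nx)=t$.

\section{A criterion for numerical hypercyclicity}\label{s3}

The idea is to prescribe $f$ on a set $Q$ which almost contains $Ax$, while allowing $x$ to move in the directions of $Q$.

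\begin{proposition}\label{criterion}
Let $T\in L(X)$, and let $\phi\in X^*$ and $c\in\C$ be not both zero. Assume that for all finite sets $E\subset B(X)$, $G\subset B(X^*)$ and every $\delta>0$ there are an operator $A=R^{-1}T^n$ with $R\geq1/\delta$, a finite dimensional compact absolutely convex set $Q\subset B(X)$, a functional $h\in B(X^*)$, and vectors $y\in\delta B(X)$ and $e'\in e+\delta B(X)$ for $e\in E$, such that for all $e\in E$, $g\in G$ and $q\in Q$,
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{criterion}.1)}] $|g(q)|\leq\delta$;
\item[{\rm(\ref{criterion}.2)}] $Ay$, $Ae'$ and $Aq$ belong to $2Q+\delta B(X)$;
\item[{\rm(\ref{criterion}.3)}] $|h(Ay)-c|\leq\delta$, $|h(Ae')-\phi(e)|\leq\delta$ and $|h(Aq)|\leq\delta$.
\end{itemize}
Then $T\in\NH(X)$.
\end{proposition}

\begin{proof}
The assumptions imply $\|\phi\|\leq2$. Choose $\theta\in(0,1)$ for which $W_0=\{(x,f)\in\Pi(X):|\phi(x)+c|>40\theta\}$ is non-empty. We verify the hypothesis of Corollary~\ref{baire} for given $W\subset W_0$ and $t\in\C$. By Lemma~\ref{frag} we may assume that $W$ has diameter less than $\theta$. Fix $(x_0,f_0)\in W$, and $\omega\in\T$ with $\omega(\phi(x_0)+c)>40\theta$. Take $e_i$, $g_i$ and $\eta<\theta$ as in (\ref{nbhd}), and put $\beta=\eta^2/5$.

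Use the assumption with $E=\{x_0,e_1,\dots,e_d\}$, $G=\{f_0,g_1,\dots,g_d\}$ and a sufficiently small $\delta$. All constants in the $O(\delta)$ terms below are absolute. Write $|s|=\sum|s_i|$ for $s\in\C^d$, and let $\|\cdot\|_Q$ be the Minkowski functional of $Q$ on its span. We apply Lemma~\ref{fix} with $K=\{s:|s|\leq1\}\times Q$ and
\begin{align*}
x=\Psi(\zeta,s,q)&=x_0'+y+\textstyle\sum s_ie_i'+q,\\
p(\zeta,s,q)&=-\re f_0(x)+\tfrac\eta2|s|+4\theta\beta\|q\|_Q-\beta\re(\omega\zeta h(q)).
\end{align*}

Consider any solution. We have $\|f\|=\|x\|\leq4$. Comparing $(s,q)$ with $(0,0)$ and using (\ref{mono}), we get
\begin{equation}\label{energy}
(\|x\|-1)^2+\tfrac\eta2|s|+4\theta\beta\|q\|_Q\leq\beta\|q\|+O(\delta).
\end{equation}
The right-hand side is at most $\eta^2/4$. So $\bigl|\|x\|-1\bigr|\leq\eta/2$ and $|s|\leq\eta/2$. As $|s|<1$, minimality in $s_i$ gives $|(f-f_0)(e_i')|\leq\eta/2$. Together with (\ref{criterion}.1), these estimates imply (\ref{nbhd}). Thus the normalized pair lies in $W$.

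Since $W$ has diameter less than $\theta$, it follows that $\|x-x_0\|\leq\theta+\eta/2$ and hence $\|q\|\leq3\theta$. Returning to (\ref{energy}), we find $\|q\|_Q<1$. Minimality in $q$ now gives $|f-f_0-\beta\omega\zeta h|\leq4\theta\beta$ on $Q$. Also $|f_0|\leq\delta$ on $Q$, and $\dist(Ax,8Q)=O(\delta)$ by (\ref{criterion}.2). Therefore
$$
|f(Ax)-\beta\omega\zeta h(Ax)|\leq32\theta\beta+O(\delta).
$$
By (\ref{criterion}.3), $|h(Ax)-\phi(x_0)-c|\leq2|s|+O(\delta)\leq\theta+O(\delta)$. For $|\zeta|=1$ and small $\delta$ we obtain
$$
\re\bigl(\overline\zeta f(Ax-tR^{-1}x)\bigr)\geq7\theta\beta-O(\delta)-16|t|\delta>0.
$$
Lemma~\ref{fix} provides a point of $W$ at which $f(T^nx)=t$.
\end{proof}

\begin{corollary}\label{shift}
Assume that there is a net of pairs $(A,h)$, where $A=R^{-1}T^n$, $R\to\infty$, $\|A\|\leq1$ and $h\in B(X^*)$, along which the following weak limits exist:
$$
A^j\to0\ \ (j\geq1),\qquad A^*h\to\phi\neq0,\qquad A^{*j}h\to0\ \ (j\geq2).
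$$
Then $T\in\NH(X)$.
\end{corollary}

\begin{proof}
Given $E$, $G$ and $\delta$, let $F=\spann E$ and choose $L$ with $2^{-L}\leq\delta$. Put $c=0$, $y=0$, $e'=e$ and $Q=\sum_{j=1}^L2^{-j}A^jB(F)$. Condition (\ref{criterion}.2) always holds, and (\ref{criterion}.1) and (\ref{criterion}.3) hold eventually.
\end{proof}

For $A\in L(X)$ and $z\in X$, set
$$
k_A(z)=\inf\{\|z-z'\|+\|Az'\|:z'\in X\}\leq\|Az\|.
$$

\begin{corollary}\label{adm}
Let $T\notin\NH(X)$. There are finite sets $E\subset B(X)$, $G\subset B(X^*)$ and $C\geq1$ with the following property. Call $A=R^{-1}T^n$ {\rm admissible} if $R\geq C$, $k_A\leq1/C$ on $E$ and $k_{A^*}\leq1/C$ on $G$. For every admissible $A$,
\begin{gather}
\|u\|\leq C(\|u-Ay\|+\|Au\|+\|y\|)\quad\text{for all $u,y\in X$,}\label{cs}\\
\text{every $z\in X$ equals $u+Av$ with $\|u\|,\|Au\|,\|v\|\leq C\|z\|$.}\label{dec}
\end{gather}
Both statements also hold for $A^*$ on $X^*$.
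\end{corollary}

\begin{proof}
The assumption of Proposition~\ref{criterion} with $\phi=0$ and $c=1$ fails for some $E$, $G$ and $\delta<1$. Put $C=4/\delta$. Suppose that $A$ is admissible, $\|u\|=1$ and $\|u-Ay\|+\|Au\|+\|y\|<1/C$. For $e\in E$ and $g\in G$ choose $e'$ and $g'$ with $\|e-e'\|+\|Ae'\|\leq2/C$ and $\|g-g'\|+\|A^*g'\|\leq2/C$. Then
$$
|g(u)|\leq|g(u-Ay)|+|(g-g')(Ay)|+|(A^*g')(y)|\leq\delta.
$$
So (\ref{criterion}.1)--(\ref{criterion}.3) hold with $Q=\DD u$ and $h\in J(u)$. This contradiction proves (\ref{cs}). Applying the same argument to $T^*$ and enlarging $E$, $G$ and $C$, we get (\ref{cs}) for both $A$ and $A^*$.

By (\ref{cs}) for $A^*$, the functional $(g-A^*h,A^*g,h)\mapsto g(z)$ has norm at most $C\|z\|$ on a subspace of the $\ell^1$-sum of three copies of $X^*$. Extend it to a triple $(u,v,v')\in X^3$ whose entries have norm at most $C\|z\|$. Then $g(z)=g(u+Av)+h(v'-Au)$ for all $g$ and $h$. This is (\ref{dec}). The case of $A^*$ is symmetric.
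\end{proof}

Note that if $A$ is admissible and $\lambda\geq1$, then $A/\lambda$ is admissible and $k_{A/\lambda}\leq k_A$.

\section{Growth of the powers}\label{s4}

\begin{lemma}\label{square}
Assume that, along some net of integers $n$, we have $\|T^n\|\to\infty$, the operators $A=T^n/\|T^n\|$ tend weakly to $0$, and $\|A^2\|\to0$. Then $T\in\NH(X)$.
\end{lemma}

\begin{proof}
Suppose that $T\notin\NH(X)$. If $\|Ax\|\not\to0$ for some $x$, choose $h\in B(X^*)$ with $h(Ax)=\|Ax\|$. Along a subnet $A^*h$ has a non-zero weak limit, contrary to Corollary~\ref{shift}. Thus $A\to0$ strongly, and likewise $A^*\to0$ strongly. Hence $2CA$ is eventually admissible. Applying (\ref{cs}) to $2CA$ with $u=2CAy$ gives $2\leq4C^2\|A^2\|+1$, which is eventually false.
\end{proof}

\begin{lemma}\label{limit}
Let $T\notin\NH(X)$, $r\geq\max\{1,r(T)\}$ and $S=T/r$. The space $M$ of vectors with bounded $S$-orbit is closed. If $S$ is not power bounded, there is $D\in L(X)$ commuting with $S$ such that $DX\subset M\subset\ker D$ and $0$ is not in the weak closure of $\{S^jD:j\geq0\}$.
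\end{lemma}

\begin{proof}
We may assume that $b_n=\|S^n\|$ is unbounded. For $\epsilon>0$, let $N=N(\epsilon)$ maximize $b_ne^{-\epsilon n}$, and let $\mu$ be the maximum. As $\epsilon\to0$, we have $\mu\to\infty$, and so $b_N\to\infty$ and $N\to\infty$. Moreover, $b_{N+k}\leq e^{\epsilon k}b_N$ for all $k\geq-N$. For fixed $k\geq0$ it follows that
\begin{equation}\label{record}
b_{N-k}\geq\frac{b_N}{b_k}\to\infty,\qquad\frac{b_{2(N-k)}}{b_{N-k}^2}\leq\frac{e^{\epsilon N}b_Nb_k^2}{b_N^2}=\frac{b_k^2}{\mu}\to0.
\end{equation}
Fix an ultrafilter along which $\epsilon\to0$. For $k\in\Z$ let $D_k$ be the weak limit of $S^{N+k}/b_N$, and for $k\geq0$ let $\beta_k=\lim b_{N-k}/b_N$. Then $\|D_k\|\leq1$ and $SD_k=D_kS=D_{k+1}$. Hence $D_kX\subset M\subset\ker D_k$. We claim that
\begin{equation}\label{away}
\text{for each $c>0$, the weak closure of $\{D_{-k}:k\geq0,\ \beta_k\geq c\}$ omits $0$.}
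\end{equation}
Otherwise, given a weak neighborhood of $0$ and $\delta>0$, we could use (\ref{record}) to choose first $k$ and then $\epsilon$ so that, for $n=N-k$, the operator $S^n/b_n$ lies in the neighborhood, $b_n>1/\delta$ and $b_{2n}<\delta b_n^2$. This contradicts Lemma~\ref{square}.

Since $\beta_0=1$, we get $D_0\neq0$. So $M$ is not dense whenever $S$ is not power bounded. Applying this conclusion to the restriction of $T$ to $\overline M$, we see that $S$ is power bounded on $\overline M$. Hence $M$ is closed.

With $K=\sup_j\|S^j|_M\|$ we now have $\|D_0\|=\|S^kD_{-k}\|\leq K\beta_k$ for all $k\geq0$. By (\ref{away}), the weak closure of $\{D_{-k}:k\geq0\}$ omits $0$. Let $D$ be a weak cluster point of $D_{-k}$ as $k\to\infty$. Every $S^jD$ is again such a cluster point, so $D$ is as required.
\end{proof}

\begin{proposition}\label{jordan}
Let $T\notin\NH(X)$ and $r\geq\max\{1,r(T)\}$. Then $S=T/r$ is power bounded or has a Jordan part.
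\end{proposition}

\begin{proof}
Assume that $S$ is not power bounded, and take $M$ and $D$ from Lemma~\ref{limit}. First, $S$ has an eigenvalue in $\T$. Otherwise (F4), applied on $M\supset DX$, would give $S^jD\to0$ weakly along a net.

Next, the quotient $S_1$ of $S$ on $X/M$ has an eigenvalue $\lambda\in\T$. If $S_1$ is not power bounded, this is the previous observation applied to $S_1$. If $S_1$ were power bounded with no eigenvalue in $\T$, then (F4) would give $DS^j\to0$ weakly along a net, because $D$ factors through $X/M$.

So there is $x\notin M$ with $(S-\lambda I)x\in M$. Let $S_2$ be the operator induced by $S$ on $(\C x+M)/\ker(S-\lambda I)$. The range of $S_2-\lambda I$ lies in the image of $M$, which is a proper closed subspace consisting of vectors with bounded orbit. If $S_2$ is power bounded, (F4) shows that $\lambda$ is an eigenvalue of $S_2$. If it is not, Lemma~\ref{limit} gives a non-zero $D'$ with $(S_2-\lambda I)D'=D'(S_2-\lambda I)=0$, and again $\lambda$ is an eigenvalue. An eigenvector of $S_2$ lifts to an element of $\ker(S-\lambda I)^2\setminus\ker(S-\lambda I)$.
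\end{proof}

\begin{lemma}\label{stable}
Let $T\notin\NH(X)$, $r>1$ and $r\geq r(T)$. If $T$ has no eigenvalue of modulus $r$, then $r^{-n}T^n\to0$ and $r^{-n}T^{*n}\to0$ strongly.
\end{lemma}

\begin{proof}
Let $S=T/r$. By Proposition~\ref{jordan}, $K=\sup_{n\geq0}\|S^n\|$ is finite. By (F4), $S^*$ has no eigenvalue in $\T$ either, so it suffices to treat $S$.

The seminorm $\nu(x)=K^{-1}\limsup\|S^kx\|$ satisfies $\nu(Sx)=\nu(x)\leq\|x\|$. Suppose that $\nu\neq0$, and choose a non-zero $\phi\in X^*$ with $|\phi|\leq\nu$. The functional $S^nx\mapsto\phi(x)$ is well defined and dominated by $\nu$. It extends to $h_n\in B(X^*)$ with $S^{*n}h_n=\phi$. Take a net $n\to\infty$ along which $S^{jn}\to0$ weakly for all $j\in\N$. The pairs $(S^n/K,h_n)$ satisfy the assumptions of Corollary~\ref{shift} with $R=Kr^n$, a contradiction.
\end{proof}

\section{Construction of the projections}\label{s5}

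For $\rho>0$, let
$$
X_\rho=\{x\in X:\limsup\|T^nx\|^{1/n}\leq\rho\}.
$$
Let $X^*_\rho$ be the corresponding subspace of $X^*$ for $T^*$, and let $Z_\rho\subset X$ be the annihilator of $X^*_\rho$. Clearly $X_\rho=\bigcap_{\sigma>\rho}X_\sigma$.

We say that $T$ {\it splits at} $\rho$ if there is a bounded projection $P_\rho$ with $P_\rho X=X_\rho$ and $P_\rho^*X^*=X^*_\rho$. In this case $\ker P_\rho=Z_\rho$, so $P_\rho$ is unique and commutes with every operator commuting with $T$. Also $r(T|_{X_\rho})\leq\rho$ by uniform boundedness. If $T$ splits at $\rho$ and $\sigma$, then $P_\rho P_\sigma=P_{\min\{\rho,\sigma\}}$.

\begin{lemma}\label{newton}
Let $T\notin\NH(X)$, let $E$, $G$ and $C$ be as in Corollary~$\ref{adm}$, and put $\Lambda=4C^2$. Assume that $A=\Lambda(T/\rho)^n$ is admissible. Then $T$ splits at $\rho$, $\|P_\rho\|\leq C$, and
\begin{equation}\label{newt}
\|T^n|_{X_\rho}\|\leq\Lambda\rho^n,\qquad\dist(z,X_\rho)\leq\|Az\|\quad\text{for $z\in X$.}
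\end{equation}
The same estimates hold for $T^*$.
\end{lemma}

\begin{proof}
Every step applies equally to the adjoints. Let $z'\in X$. Applying (\ref{dec}) to the operator $A/(2C)$ and the vector $Az'$, we can write $Az'=u+Av$ with $\|v\|\leq\frac12\|Az'\|$ and $\|Au\|\leq2C^2\|Az'\|$. Since $A^2(z'-v)=Au$, for each $z\in X$ we have
$$
\|z-(z'-v)\|+\Lambda^{-1}\|A^2(z'-v)\|\leq\|z-z'\|+\|Az'\|.
$$
Thus $k_{A^2/\Lambda}\leq k_A$, and $A^2/\Lambda$ is admissible. Put $A_j=(T/\rho)^{2^jn}$. By induction every $\Lambda A_j$ is admissible. Hence so is $A_j$, and $k_{A_j}\leq k_A$.

Apply (\ref{cs}) to $A_j/(2C)$ with $u=A_jy/(2C)$. This gives $\|A_jy\|\leq\frac12\|A_{j+1}y\|+2C^2\|y\|$, and therefore
\begin{equation}\label{down}
\|A_iy\|\leq2^{i-j}\|A_jy\|+\Lambda\|y\|\quad\text{for $i\leq j$.}
\end{equation}
Let $Y$ be the space of those $y$ for which $\{A_jy\}$ is bounded. By (\ref{down}), $\|A_i|_Y\|\leq\Lambda$ for all $i$. So $Y$ is closed and invariant, and $r(T|_Y)\leq\rho$. Hence $Y\subset X_\rho$. Conversely, the hypothesis of the lemma remains true when $\rho$ is replaced by any $\sigma>\rho$. For $y\in X_\rho$, use (\ref{down}) with $\sigma$, let $j\to\infty$ and then let $\sigma\downarrow\rho$. This shows that $y\in Y$. Thus $X_\rho=Y$ is closed and the first estimate in (\ref{newt}) holds.

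By (\ref{down}), if $\{y_j\}$ and $\{A_jy_j\}$ are bounded, then every weak cluster point of $\{y_j\}$ lies in $X_\rho$. As $k_{A_j}(z)\leq\|Az\|$, this gives the second estimate.

Finally, let $z\in X$ and $\sigma>\rho$. Use (\ref{dec}) to write $z=u_j+(T/\sigma)^{2^jn}v_j$. A weak cluster point $u^\sigma$ of $\{u_j\}$ belongs to $X_\sigma$ and has norm at most $C\|z\|$. For $g\in X^*_\rho$ we have $g(z-u_j)\to0$, so $z-u^\sigma\in Z_\rho$. A weak cluster point $u$ of $u^\sigma$ as $\sigma\downarrow\rho$ satisfies $u\in X_\rho$, $z-u\in Z_\rho$ and $\|u\|\leq C\|z\|$. So $X=X_\rho+Z_\rho$. The dual identity $X^*=X^*_\rho+(X_\rho)^\perp$ shows that the sum is direct. Since $X^*_\rho$ is closed, it equals $Z_\rho^\perp$. Hence $T$ splits at $\rho$.
\end{proof}

Until the end of Section~\ref{s7} we assume that
\begin{equation}\label{stand}
T\notin\NH(X),\quad\text{$T$ has no eigenvalue outside $\DD$,}\quad r>1,\quad r\geq r(T).
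\end{equation}

\begin{proposition}\label{local}
There are $a\in(1,r)$ and $C_1\geq1$ such that $T$ splits at every $\rho\in[a,r]$, the map $\rho\mapsto P_\rho$ is strongly continuous on $[a,r]$, $T|_{Z_\rho}$ is invertible, and
\begin{equation}\label{dich}
\|T^n|_{X_\rho}\|\leq C_1\rho^n,\qquad\|(T|_{Z_\rho})^{-n}\|\leq C_1\rho^{-n}\quad\text{for $n\geq0$ and $\rho\in[a,r]$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho_n=2^{-1/n}r$. By Lemma~\ref{stable}, $\Lambda(T/\rho_n)^n=2\Lambda r^{-n}T^n$ is admissible for large $n$, and (\ref{newt}) gives $\dist(z,X_{\rho_n})\to0$ for every $z$. The same is true for $T^*$. Thus
\begin{equation}\label{dense}
\textstyle\bigcup_{\rho<r}X_\rho\ \text{ is dense in $X$,}\qquad\bigcup_{\rho<r}X^*_\rho\ \text{ is dense in $X^*$.}
\end{equation}
Choose $b\in(1,r)$ so that the points of $E$ and $G$ are within $1/(2C)$ of $X_b$ and $X^*_b$ respectively, and let $a\in(b,r)$. There is $n_0$ such that $\Lambda(T/\rho)^n$ is admissible for all $\rho\geq a$ and $n\geq n_0$. By Lemma~\ref{newton}, $T$ splits at these $\rho$, and
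$$
\|z\|\leq(1+C)\dist(z,X_\rho)\leq(1+C)\Lambda\rho^{-n}\|T^nz\|\quad\text{for $z\in Z_\rho$ and $n\geq n_0$.}
$$
The same estimate holds for $T^*$ on $\ker P_\rho^*$, which is naturally isomorphic to the dual of $Z_\rho$. So $T|_{Z_\rho}$ is invertible and (\ref{dich}) holds for $n\geq n_0$. Enlarging $C_1$ takes care of the remaining $n$.

The projections are uniformly bounded. The union of the $Z_\sigma$ with $\sigma>\rho$ has annihilator $\bigcap_{\sigma>\rho}X^*_\sigma=X^*_\rho$, so it is dense in $Z_\rho$. This gives continuity from the right. Continuity from the left follows from (\ref{dense}) applied to $T|_{X_\rho}$, with $\rho$ in place of $r$.
\end{proof}

\section{The projections are contractive}\label{s6}

\begin{proposition}\label{contr}
In Proposition~$\ref{local}$, $\|P_\rho\|\leq1$ for every $\rho\in[a,r]$.
\end{proposition}

\begin{proof}
For $s\in[a,r]$, let $\|x\|_s=\dist(x,Z_s)$. This is a non-decreasing function of $s$. The unit ball of the dual of $X/Z_s$ is $\BB_s=B(X^*)\cap X^*_s$. Call $(F,x,\phi,b,s)$ a {\it state} if $a\leq b<s\leq r$, $F$ is a finite dimensional subspace of $X_b$, $x\in F$, $\|x\|_s\leq1$, $\phi\in F^*$, $\phi(x)=1$, and $\phi$ extends to an element of $\BB_s$ but not to an element of $\BB_b$.

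Suppose that $\|P_b\|>1$ for some $b$. Then $b<r$, and there is $x\in X_b$ with $\|x\|_b<\|x\|=1$. This gives a state with $F=\C x$ and $s=r$. We shall derive a contradiction from the following claim.

\smallskip
{\it Given a state $(F,x,\phi,b,s)$, $t\in\C$ and $\epsilon>0$, there are a state $(F_1,x_1,\phi_1,b_1,s_1)$ and $n\in\N$ such that $s_1\leq s$, $F\subset F_1$, $T^nx_1\in F_1$,}
$$
\|x_1-x\|\leq\epsilon,\qquad\|\phi_1|_F-\phi\|\leq\epsilon,\qquad\phi_1(T^nx_1)=t.
$$

By weak compactness there is a least $s$ for which $\phi$ extends to an element of $\BB_s$. It exceeds $b$, and we may replace the given $s$ by it. The set $\CC=\{f\in\BB_s:f|_F=\phi\}$ is then convex, weakly compact and disjoint from $X^*_c$ for each $c\in(b,s)$. By separation, each such $Z_c$ contains a vector $u$ with $\re f(u)\geq2$ for all $f\in\CC$.

Fix $c$ and such a $u$. We have $f=f\circ P_s$ for $f\in\CC$, and $P_\rho u\to P_su$ as $\rho\uparrow s$. Replacing $u$ by $P_{b_1}u$ for a suitable $b_1\in(c,s)$, we get $u\in Z_c\cap X_{b_1}$ with $\re f(u)>1$ on $\CC$. Choose also $u'\in Z_{b_1}$ with $\re f(u')>1$ on $\CC$. By weak compactness there is $\eta\in(0,\epsilon)$ such that
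\begin{equation}\label{robust}
\re f(u)>1\ \text{ and }\ \re f(u')>1\quad\text{whenever $f\in\BB_s$ and $\|f|_F-\phi\|\leq\eta$.}
\end{equation}

Put $R=(\frac{b+c}2)^n$, $A=R^{-1}T^n$ and $y=R(T|_{Z_c})^{-n}u\in X_{b_1}$. Then $Ay=u$, while (\ref{dich}) gives $\|y\|\to0$ and $\|A|_F\|\to0$ as $n\to\infty$. Fix $f_0\in\CC$ and apply Lemma~\ref{fix} in the space $X/Z_s$, with $K=F\cap B(X)$ and
$$
x'=\Psi(\zeta,e)=x+\zeta y+e,\qquad p(\zeta,e)=-\re f_0(e)+\tfrac\eta2\|e\|.
$$
For each solution, comparison with $e=0$ and (\ref{mono}) yield
$$
(\|x'\|_s-1)^2+\tfrac\eta2\|e\|\leq|(f-f_0)(y)|.
$$
So $e\to0$ and $\|x'\|_s\to1$ uniformly over all solutions. For large $n$, minimality gives $\|(f-f_0)|_F\|\leq\eta/2$. Hence $f_1=f/\|x'\|_s$ satisfies the conditions of (\ref{robust}). Also
$$
f(Ax'-tR^{-1}x')=\zeta f(u)+o(1).
$$
By Lemma~\ref{fix}, for large $n$ some solution has $f_1(T^nx_1)=t$, where $x_1=x'/\|x'\|_s$ and $\|x_1-x\|\leq\epsilon$.

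Let $F_1=F+\spann\{x_1,T^nx_1\}\subset X_{b_1}$, $\phi_1=f_1|_{F_1}$ and $s_1=s$. An extension of $\phi_1$ in $\BB_{b_1}$ would vanish at $u'$, contrary to (\ref{robust}). So we have a state, and the claim is proved.

Now apply the claim repeatedly, with a dense sequence of targets $t_k$ and with errors $\epsilon_k$. We obtain states $(F_k,x_k,\phi_k,b_k,s_k)$ and exponents $n_k$. Choose the errors so that $\delta_k=\sum_{l>k}\epsilon_l$ satisfies $(1+\|T^{n_k}\|)\delta_k\to0$. Let $x=\lim x_k$ and $s=\lim s_k$. Extend each $\phi_k$ to an element of $\BB_{s_k}$, and let $f$ be a weak cluster point of these extensions. Then $f\in\BB_s$, $\|x\|_s\leq1$, $\|x-x_k\|\leq\delta_k$ and $\|f|_{F_k}-\phi_k\|\leq\delta_k$. Hence $f(x)=1$ and $f(T^{n_k}x)-t_k\to0$. The quotient of $T$ on $X/Z_s$ is therefore numerically hypercyclic, contrary to (\ref{stand}).
\end{proof}

\section{Reduction to finitely many rays}\label{s7}

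We first construct approximate eigenvectors whose phases have almost no effect on the norm.

\begin{lemma}\label{types}
Let $\lambda_1,\dots,\lambda_L$ be approximate eigenvalues of $T$ which are not eigenvalues. Let $\Gamma\subset X$ be compact, $G\subset X^*$ finite and $\epsilon>0$. There are $v_1,\dots,v_L\in X$ such that $\bigl|\|v_j\|-1\bigr|\leq\epsilon$, $\|Tv_j-\lambda_jv_j\|\leq\epsilon$, $|g(v_j)|\leq\epsilon$ for $g\in G$, and
\begin{equation}\label{rot}
\textstyle\bigl\|z+\sum\omega_ja_jv_j\bigr\|\leq\bigl\|z+\sum a_jv_j\bigr\|+\epsilon\quad\text{for $z\in\Gamma$, $a_j\in[0,2]$ and $\omega_j\in\T$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose unit vectors $z_{j,k}$ with $(T-\lambda_jI)z_{j,k}\to0$ as $k\to\infty$. They tend weakly to $0$, since $\lambda_j$ is not an eigenvalue. Adjoin to $X$ linearly independent symbols $\xi_{j,i}$, where $1\leq j\leq L$ and $i\in\N$, ordered lexicographically. For finite sums define
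$$
\textstyle\bigl\|z+\sum a_{j,i}\xi_{j,i}\bigr\|'=\lim\dots\lim\bigl\|z+\sum a_{j,i}z_{j,k_{j,i}}\bigr\|.
$$
Here each $k_{j,i}$ tends to infinity along a fixed free ultrafilter, and the limits belonging to later indices are taken first. By weak lower semicontinuity of the norm, deleting the last term of a sum does not increase $\|\cdot\|'$. Also $\|\xi_{j,i}\|'=1$. It follows that $\|\cdot\|'$ is a norm.

Let $V_j$ send each $\xi_{j,i}$ to $\xi_{j,i+1}$ and fix $X$ and the other symbols. It preserves the order of the symbols, so it is an isometry. On the completion of $\spann\{\xi_{j,i}:i\in\N\}$ it is not surjective, because $\xi_{j,1}$ has distance $1$ from its range. So there every point of $\T$ is an approximate eigenvalue of $V_j$.

Let $\omega$ be a primitive $m$th root of unity. Choose $u_j\in\spann\{\xi_{j,i}:i\in\N\}$ with $\|u_j\|'=1$ and $\|V_ju_j-\omega u_j\|'\leq m^{-2}$. Then $\|V_j^ku_j-\omega^ku_j\|'\leq1/m$ for $0\leq k\leq m$. Applying a suitable isometry $V_1^{k_1}\cdots V_L^{k_L}$, we get (\ref{rot}) for the $u_j$ and $\|\cdot\|'$, with error $2L(1+\pi)/m$. Fix $m$ so that this is less than $\epsilon/3$.

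The limits defining $\|z+\sum a_ju_j\|'$ are uniform for $z\in\Gamma$ and complex $|a_j|\leq2$, by equicontinuity and compactness. It remains to replace the finitely many $\xi_{j,i}$ occurring in the $u_j$ by vectors $z_{j,k_{j,i}}$, choosing the indices successively far enough along the ultrafilter.
\end{proof}

\begin{proposition}\label{rays}
There is $c\in(a,r)$ such that $\{z\in\sigma(T):c\leq|z|<r\}$ lies on finitely many rays issuing from $0$.
\end{proposition}

\begin{proof}
Suppose not. We verify the hypothesis of Corollary~\ref{baire} with $W_0=\Pi(X)$. Let $W$ be a neighborhood of $(x_0,f_0)$, let $t\in\C$, and take $e_i$, $g_i$ and $\eta$ as in (\ref{nbhd}). Put $L=400$ and $\delta=\eta^2/(32L)$. By (\ref{dense}), for some $b\in(a,r)$ there are $x_0',e_i'\in X_b$ within $\delta$ of $x_0,e_i$. Fix $c\in(b,r)$, and choose $\lambda_1,\dots,\lambda_L\in\sigma(T)$ with $c\leq|\lambda_j|<r$ such that the numbers $w_j=\lambda_j/|\lambda_j|$ have distinct squares.

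If $T^*g=\lambda_jg$, then $g=g\circ P_{|\lambda_j|}$, while $g\circ P_\rho=0$ for $a\leq\rho<|\lambda_j|$. By continuity $g=0$. Hence each $\lambda_j$ is an approximate eigenvalue of $T$. By (\ref{stand}), it is not an eigenvalue.

The Ces\`aro means of $|\sum_jw_j^n|^2+|\sum_jw_j^{2n}|^2$ tend to $2L$. So there are infinitely many $n$ for which both sums have modulus at most $2\sqrt L=L/10$. We consider only these $n$. For $\zeta\in\DD$, the numbers $\gamma_j(\zeta)=(2+\re(\zeta\overline{w_j}^{\,n}))/L$ lie in $[1/L,3/L]$, and
\begin{equation}\label{gamma}
\Bigl|\sum_j\gamma_j(\zeta)w_j^n-\frac\zeta2\Bigr|=\Bigl|\frac2L\sum_jw_j^n+\frac{\overline\zeta}{2L}\sum_jw_j^{2n}\Bigr|\leq\frac14.
\end{equation}
Put $R=(\frac{b+c}2)^n$, $A=R^{-1}T^n$ and $\kappa_j(\zeta)=\gamma_j(\zeta)R|\lambda_j|^{-n}$. As $n\to\infty$, we have $\|A|_{X_b}\|\to0$ and $\kappa_j\to0$ uniformly.

We first fix a large $n$, and then a small $\epsilon$. Take $v_j$ from Lemma~\ref{types} for $\Gamma=\{x_0'+\sum s_ie_i':|s|\leq1\}$ and $G=\{f_0,g_1,\dots,g_d\}$, where $|s|=\sum|s_i|$. Choose $\tau>0$ with $4L\tau<\min_{j,\zeta}\kappa_j(\zeta)$. Apply Lemma~\ref{fix} with $K=\{s:|s|\leq1\}\times[\tau,2]^L$ and
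\begin{align*}
x&=\textstyle x_0'+\sum s_ie_i'+\sum a_jv_j,\\
p&=\textstyle-\re f_0\bigl(\sum s_ie_i'\bigr)+\frac\eta2|s|-\sum\kappa_j(\zeta)\log a_j.
\end{align*}

Consider any solution. We have $\|f\|=\|x\|\leq3L$ and $|f(v_j)|\leq4L$. The number $a_j$ minimizes $a_j\re f(v_j)-\kappa_j\log a_j$, so $a_j>\tau$ and
\begin{equation}\label{zenger}
a_j\re f(v_j)\leq\kappa_j(\zeta),\quad\text{with equality if $a_j<2$.}
\end{equation}
Minimality in $s$, (\ref{zenger}) and (\ref{mono}) give
$$
\textstyle(\|x\|-1)^2+\frac\eta2|s|\leq4L\delta+\sum\kappa_j(\zeta)+2L\epsilon\leq\eta^2/4.
$$
Thus $\bigl|\|x\|-1\bigr|\leq\eta/2$ and $|s|\leq\eta/2$, and minimality gives $|(f-f_0)(e_i')|\leq\eta/2$. Hence (\ref{nbhd}) holds and the normalized pair lies in $W$.

By (\ref{rot}), $\|x+(\omega-1)a_jv_j\|\leq\|x\|+\epsilon$ for each $j$ and each $\omega\in\T$. Taking $\omega=-1$ shows that $2a_j\|v_j\|\leq2\|x\|+\epsilon$. So $a_j<2$ and equality holds in (\ref{zenger}). Applying $f$ to $x+(\omega-1)a_jv_j$ and maximizing the real part over $\omega$, we obtain $a_j|f(v_j)|\leq\kappa_j(\zeta)+2\epsilon$. Therefore, with $n$ fixed, $a_jf(v_j)-\kappa_j(\zeta)\to0$ uniformly over all solutions as $\epsilon\to0$. It follows that
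$$
\Bigl|f(Ax-tR^{-1}x)-\sum_j\gamma_j(\zeta)w_j^n\Bigr|\leq4\|A|_{X_b}\|+4|t|R^{-1}+o(1)\quad\text{as $\epsilon\to0$.}
$$
For large $n$ and small $\epsilon$ this is less than $1/4$. By (\ref{gamma}), the boundary condition of Lemma~\ref{fix} holds. So $f(T^nx)=t$ at some point of $W$. Corollary~\ref{baire} now contradicts (\ref{stand}).
\end{proof}

Increasing $a$, we may assume that $\{z\in\sigma(T):a\leq|z|<r\}$ lies on the rays through distinct points $w_1,\dots,w_k\in\T$.

\begin{proposition}\label{integral}
We have $Z_a=Y_1\oplus\dots\oplus Y_k$, where each $Y_j$ is closed and invariant under $T$ and all $P_\rho$, and $T=w_j\int_a^r\rho\,dP_\rho$ on $Y_j$. Each $T|_{Y_j}$ is radial.
\end{proposition}

\begin{proof}
We work on $Z_a$, where $P_a=0$ and $P_r=I$. For $\psi\in C^1[a,r]$, summation by parts shows that the Riemann--Stieltjes sums of $\int\psi\,dP_\rho$ are uniformly bounded and converge strongly to
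$$
\psi(H):=\psi(r)I-\int_a^r\psi'(\rho)P_\rho\,d\rho.
$$
The sums are multiplicative in $\psi$. So this is a functional calculus for $H=\int\rho\,dP_\rho$. In particular $H$ is invertible and commutes with $T$. On $Y_{b,c}=(P_c-P_b)X$, where $a\leq b<c\leq r$, the formula becomes $\psi(c)I-\int_b^c\psi'P_\rho\,d\rho$. Hence on this subspace $H$ has positive spectrum, and Proposition~\ref{contr} gives $\|H^n\|\leq2c^n$ and $\|H^{-n}\|\leq b^{-n}$.

Let $U=TH^{-1}$, and divide $[a,r]$ into $n$ equal intervals $[b,c]$. For each of them $(c/b)^n\leq e^r$, so (\ref{dich}) gives $\|U^{\pm n}|_{Y_{b,c}}\|\leq2C_1e^r$. Summing over the $n$ intervals, we get
$$
\textstyle\|U^{\pm n}z\|\leq2C_1e^r\sum\|(P_c-P_b)z\|.
$$
Thus $\|U^{\pm n}\|=O(n)$. Since $\rho\mapsto P_\rho z$ is uniformly continuous, also $\|U^nz\|=o(n)$ for every $z$.

Let $c<r$ and $Y=Y_{a,c}$. This space has a $T$-invariant complement, so by (\ref{dich}) the spectrum of $T|_Y$ is contained in $\{z\in\sigma(T):a\leq|z|\leq c\}$. Since $T$ and $H$ commute, $\sigma(U|_Y)\subset\sigma(T|_Y)\,\sigma(H^{-1}|_Y)$. The growth estimate gives $\sigma(U|_Y)\subset\T$. Hence $\sigma(U|_Y)\subset\{w_1,\dots,w_k\}$. On the spectral subspace of $w_j$, (F5) gives $(U-w_jI)^2=0$, and then $\|U^nz\|=o(n)$ forces $U=w_jI$.

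So $\prod_j(U-w_jI)$ vanishes on every $Y_{a,c}$, and by continuity on $Z_a$. The subspaces $Y_j=\ker(U-w_jI)$ give the decomposition. Finally, for $(y,f)\in\Pi(Y_j)$,
\[
\re f(H^ny)=r^n-\int_a^rn\rho^{n-1}\re f(P_\rho y)\,d\rho\geq a^n.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{spec}}\label{s8}

\subsection{Proof of Theorem~\ref{spec}}

Call $\rho\geq1$ {\it good} if $T$ splits at $\rho$ and $\|P_\rho\|\leq1$. Every $\rho\geq\max\{1,r(T)\}$ is good, with $P_\rho=I$.

A decreasing limit $\rho$ of good numbers $\rho_k$ is good. Indeed, a weak cluster point $P$ of $P_{\rho_k}$ is a contraction which maps $X$ into $\bigcap_kX_{\rho_k}=X_\rho$ and is the identity on $X_\rho$. The same holds for $P^*$ and $X^*_\rho$.

Let $r>1$ be good. If $X_r=\{0\}$, all numbers in $[1,r]$ are good, with $P_\rho=0$. Otherwise $T|_{X_r}$ satisfies (\ref{stand}). By Propositions~\ref{local} and~\ref{contr}, it splits at each $\rho$ in some interval $[a,r]$ with $1<a<r$, and the corresponding projections $P'_\rho$ are contractive. The map $g\mapsto g\circ P_r$ is an isomorphism of $(X_r)^*$ onto $X^*_r$ which intertwines the adjoints. Hence $P'_\rho P_r$ has range $X_\rho$ and its adjoint has range $X^*_\rho$. So all points of $[a,r]$ are good.

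It follows that every $\rho\geq1$ is good. Continuity from the left comes from Proposition~\ref{local} applied to $T|_{X_r}$, and continuity from the right follows as in the proof of that proposition. Property (\ref{spec}.1) and the first assertion of (\ref{spec}.2) were noted at the start of Section~\ref{s5}. The second assertion is Proposition~\ref{jordan} applied to $T|_{X_1}$ with $r=1$. Property (\ref{spec}.3) is Proposition~\ref{integral} applied to $T|_{X_r}$.\qed

\subsection{Proof of Theorem~\ref{main}}

Let $T$ be neither power bounded nor numerically hypercyclic. If $r(T)\leq1$, then $T$ has a Jordan part by Proposition~\ref{jordan}. If $T$ has an eigenvalue of modulus greater than $1$, it has a one-dimensional radial part. In the remaining case apply (\ref{spec}.3) with $r=r(T)>1$. By (\ref{spec}.2), $P_a\neq I=P_r$. So some $Y_j$ is non-zero, and $T$ has a radial part. This proves the first assertion.

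Applying it to the parts of $T$ shows that (\ref{main}.2) implies (\ref{main}.1). Conversely, neither a Jordan part nor a radial part is power bounded, and each of their numerical orbits is bounded or tends to infinity. So (\ref{main}.1) implies (\ref{main}.2).\qed

\section{Proof of Corollaries~\ref{crit}, \ref{uni} and~\ref{vol}}\label{s9}

\subsection{Proof of Corollaries~\ref{crit} and~\ref{uni}}

Assume that $T\notin\NH(X)$ has no expanding eigenvalue, and take $P_\rho$ from Theorem~\ref{spec}. Then $T$ is power bounded on $P_1X$. Under the assumption of (\ref{crit}.1), every $P_\rho$ is $0$ or $I$. By continuity $P_1=I$, so $T$ is power bounded.

For the other statements, note that a continuous function on $[1,\infty)$ is constant if it is constant on a left neighborhood of each $r>1$. Let $[a,r]$ be as in (\ref{spec}.3). For $a\leq b<c\leq r$, the spectrum of $T$ on $(P_c-P_b)X$ lies in $\{z\in\sigma(T):b\leq|z|\leq c\}$. So $P_\rho$ is constant on each subinterval of $[a,r]$ which contains no modulus of a point of $\sigma(T)$. Under the assumption of (\ref{crit}.2), each continuous function $\rho\mapsto P_\rho x$ therefore takes at most countably many values on $[a,r]$, and is constant there. Again $P_1=I$. The assumptions do not depend on the norm, which proves (\ref{crit}.2). Corollary~\ref{uni} is a special case.

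Under the assumption of (\ref{crit}.3), $w_j=1$ whenever $Y_j\neq\{0\}$, because $\sigma(T|_{Y_j})\subset\sigma(T)$. The $P_\rho$ are orthogonal, so $H=\int_1^\infty\rho\,dP_\rho$ is positive. The function $\rho\mapsto(T-H)(I-P_\rho)$ is constant on each $[a,r]$ and vanishes for large $\rho$. Hence $T=H$ on $\ker P_1$, which gives the required sum. Conversely, every numerical orbit of such a sum has bounded imaginary part.\qed

\subsection{Proof of Corollary~\ref{vol}}

If $T-\lambda I$ is nilpotent, each numerical orbit is eventually of the form $\lambda^np(n)$ with $p$ a polynomial. It is bounded or tends to infinity. So the stated conditions are necessary.

Assume that they hold. By Donoghue's theorem \cite{do}, the closed invariant subspaces of $V$ are exactly the spaces $L^2[a,1]$ with $0\leq a\leq1$. The operator $T$ commutes with convolution by polynomials, and hence with convolution by every $L^1$ function. By taking strong limits we see that it commutes with the truncated right translations $\tau_a$.

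Suppose that $N=T-\lambda I$ has a non-zero kernel. Then $\ker N=L^2[a,1]=\ran\tau_a$ for some $a<1$. So $\tau_aN=N\tau_a=0$ and $\ran N\subset\ker\tau_a=\ran\tau_{1-a}$. By induction $\ran N^k\subset\ran\tau_{1-a}^k$, which is zero for large $k$. This contradicts our assumption. Thus $T$ has no eigenvalues.

Suppose now that $T$ is not numerically hypercyclic for some equivalent norm. The projections of Theorem~\ref{spec} commute with $V$. Since the invariant subspaces of $V$ form a chain, each of them is $0$ or $I$. By continuity $P_1=I$, so $T$ is power bounded, a contradiction.

Finally, $(I+V)^n{\bf1}\geq nV{\bf1}$ pointwise, and $re^{-V}$ has spectral radius $r>1$. So neither operator is power bounded. Neither is a scalar plus a nilpotent, since $V$ and $e^{-V}-I$ are injective and quasinilpotent.\qed

\section{Further comments and open questions}\label{s10}

Reflexivity cannot be omitted. Let $T$ be twice the forward shift on $c_0$. It is not numerically hypercyclic \cite[Example~1.25]{sh}, is not power bounded, and has no eigenvalues. It has no radial part either, because each of its numerical orbits is eventually zero. It also admits no decomposition as in Theorem~\ref{spec}, since such a decomposition would produce a radial part.

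Property (\ref{spec}.3) has to be local, even on a Hilbert space. Let $H_k$ be multiplication by the variable on $L^2[2+4^{-k},2+2\cdot4^{-k}]$, and let $T=\bigoplus_{k\geq1}w_kH_k$ with arbitrary $w_k\in\T$. The first non-zero component of a unit vector $x$ dominates $\langle T^nx,x\rangle$, which therefore tends to infinity. So infinitely many rays can occur.

The subspaces $Y_j$ need not be orthogonal. Let $U$ be a non-normal $2\times2$ matrix with $U^3=I$, close to the diagonal matrix with entries $1$ and $e^{2\pi i/3}$. For each $n$ there is $\omega\in\T$ with $\re(\omega U^n)\geq\frac13I$. Hence all numerical orbits of $H_1\otimes U$ tend to infinity.

\begin{remark}\label{error}\rm
Example~12.4 of \cite{sh} asserts that $re^{-V}$ is not numerically hypercyclic. With $g_c=(I-e^{-cV})f$, the argument there takes the derivative of $\|g_c\|^2$ to be $2\re\langle Vg_c,g_c\rangle$. The derivative is in fact $2\re\langle Ve^{-cV}f,g_c\rangle$. The conclusion drawn there, that $\re e^{-nV}\geq0$ for all $n$, is also ruled out by \cite{dr}, since $e^{-V}$ is not self-adjoint.
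\end{remark}

Theorem~\ref{spec} does not decide numerical hypercyclicity inside the class of operators which it describes. A sum of two radial operators can be numerically hypercyclic \cite[Proposition~12.2]{sh}, and the answer depends on arithmetic properties of the $w_j$, as it does in finite dimensions.

\begin{question}
Which operators with the structure described in Theorem~$\ref{spec}$ are numerically hypercyclic?
\end{question}

\begin{question}
Does Theorem~$\ref{main}$ hold on every Banach space with the Radon--Nikod\'ym property?
\end{question}

\small
\begin{thebibliography}{99}\itemsep=-1pt

\bibitem{bi} O.~Benchiheb and S.~Ivkovi\'c, {\it On topological numerical transitivity, C*-transitivity and generalizations}, arXiv:2608.29436.

\bibitem{bl} Y.~Benyamini and J.~Lindenstrauss, {\it Geometric nonlinear functional analysis}, Vol.~1, Amer. Math. Soc., 2000.

\bibitem{bbmp} T.~Berm\'udez, A.~Bonilla, V.~M\"uller and A.~Peris, {\it Ces\`aro bounded operators in Banach spaces}, J. Anal. Math. {\bf140} (2020), 187--206.

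\bibitem{bo} B.~Bollob\'as, {\it An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. {\bf2} (1970), 181--182.

\bibitem{cs} M.~J.~Crabb and A.~M.~Sinclair, {\it On the boundary of the spatial numerical range}, Bull. London Math. Soc. {\bf4} (1972), 17--19.

\bibitem{dr} C.~R.~DePrima and B.~K.~Richard, {\it A characterization of the positive cone of $B(H)$}, Indiana Univ. Math. J. {\bf23} (1973), 163--172.

\bibitem{do} W.~F.~Donoghue, {\it The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation}, Pacific J. Math. {\bf7} (1957), 1031--1035.

\bibitem{ei} T.~Eisner, {\it Stability of operators and operator semigroups}, Birkh\"auser, 2010.

\bibitem{gl} I.~L.~Glicksberg, {\it A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc. Amer. Math. Soc. {\bf3} (1952), 170--174.

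\bibitem{hi} E.~Hille, {\it On the theory of characters of groups and semi-groups in normed vector rings}, Proc. Nat. Acad. Sci. USA {\bf30} (1944), 58--60.

\bibitem{kps} S.~G.~Kim, A.~Peris and H.~G.~Song, {\it Numerically hypercyclic operators}, Integral Equations Operator Theory {\bf72} (2012), 393--402.

\bibitem{le} H.~Lemberg, {\it Nouvelle d\'emonstration d'un th\'eor\`eme de J.-L.~Krivine sur la finie repr\'esentation de $\ell_p$ dans un espace de Banach}, Israel J. Math. {\bf39} (1981), 341--348.

\bibitem{shiu1} E.~S.~W.~Shiu, {\it Growth of numerical ranges of powers of Hilbert space operators}, Michigan Math. J. {\bf23} (1976), 155--160.

\bibitem{shiu2} E.~S.~W.~Shiu, {\it Commutators and numerical ranges of powers of operators}, Pacific J. Math. {\bf65} (1976), 517--523.

\bibitem{sh} S.~Shkarin, {\it On numerically hypercyclic operators}, arXiv:1302.2483.

\bibitem{ze} C.~Zenger, {\it On convexity properties of the Bauer field of values of a matrix}, Numer. Math. {\bf12} (1968), 96--105.

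\end{thebibliography}

\end{document}
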